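\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thA}{Theorem 3.2}
\newtheorem*{thB}{Theorem 3.3}
\newtheorem*{thC}{Theorem 4.3}
\newtheorem*{thD}{Theorem 5.2}
\newtheorem*{thE}{Theorem 6.3}
\numberwithin{equation}{theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\begin{frontmatter}
\title{ON THE EXPONENT IN THE THEOREMS OF SCHUR AND BAER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally finite group of exponent $n$. We prove that the exponents of all the nilpotent and polynilpotent multipliers of $G$ have a common bound depending on $n$ alone. For $p$-groups whose two-generator subgroups have bounded class, we bound the nilpotent multipliers linearly in $n$, and for algebra groups over sufficiently large fields we bound them by $4n^5$. We also construct, for every prime $p\ge5$ and every power $q$ of $p$, a group of exponent $q$ and class $2p-1$ whose exterior square has exponent $pq$. No smaller class is possible.
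\end{abstract}
\end{frontmatter}

\section{Introduction}

Write a group as $G=F/R$ with $F$ free. Its exterior square is $G\wedge G\cong\gamma_2(F)/[R,F]$, and its $s$-nilpotent multiplier is
\[
M^{(s)}(G)=(R\cap\gamma_{s+1}(F))/[R,{}_sF].
\]
Thus $M^{(1)}(G)=M(G)$ is the Schur multiplier. A.~E.~Antony, P.~Komma and V.~Z.~Thomas \cite{AKT} approached the exponent conjecture of Schur through the stronger property
\begin{equation}\label{E1}\tag{1}
\exp(G\wedge G)\mid\exp(G),
\end{equation}
which they proved for $p$-groups of class at most $p$, with $p$ odd. Z.~Xing and S.~Zheng \cite{XZ} extended this to class $2p-2$. The conjecture is false in general \cite{BKW,VL1}. However, A.~Mann \cite{Ma} and P.~Moravec \cite{Mo} showed that, for locally finite $G$, the exponent of $G\wedge G$ is bounded in terms of that of $G$.

In this paper we extend the theorem of Mann and Moravec uniformly to the higher multipliers, make the bound polynomial for algebra groups, and find the first class at which \eqref{E1} fails. We do not settle the main general problem, which is the true growth of $\exp(M(G))$ as a function of $\exp(G)$. The results are listed below by section.

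R.~Baer \cite{Ba} proved that $\gamma_{s+1}(H)$ is finite whenever $H/Z_s(H)$ is finite. Iterating the theorem of Mann and Moravec bounds $\exp(\gamma_{s+1}(H))$ by a function of $\exp(H/Z_s(H))$ and $s$. The bounds of G.~Ellis \cite{El} and of \cite{XZ} do not involve $s$, but they depend on the nilpotency class of $H/Z_s(H)$. In Section 3 we remove both dependences. Here $e(n)$ is the two-generator invariant of \cite{Mo,VL2}, recalled in Definition \ref{D:e}.

\begin{thA}
Let $s\ge1$. If $H/Z_s(H)$ is locally finite of exponent dividing $n$, then $\exp(\gamma_{s+1}(H))\mid n\,e(n)$.
\end{thA}

So Moravec's bound for the Schur multiplier holds unchanged for every $M^{(s)}(G)$. A similar statement holds for the words that we call nested. These include the derived words and all polynilpotent words.

\begin{thB}
Let $w$ be a nested word, with marginal subgroup $w^*(H)$. If $H/w^*(H)$ is locally finite of exponent dividing $n$, then $\exp(w(H))\mid n^2e(n^2)$.
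\end{thB}

For groups of class $c$, the bounds of \cite{Sa,AKT,XZ} have the form $(\exp(G))^k$, with $k$ logarithmic in $c$. Section 4 gives a bound that is linear in $\exp(G)$ and needs only the two-generator subgroups.

\begin{thC}
Let $G$ be a $p$-group of finite exponent whose two-generator subgroups are nilpotent of class at most $c$. Then the exponents of $G\wedge G$ and of all the $M^{(s)}(G)$ divide $p^{\lfloor\log_p(c+1)\rfloor}\exp(G)$.
\end{thC}

In Section 5 we combine this with known bounds for nil algebras. No restriction is placed on the class, the derived length or the number of generators.

\begin{thD}
Let $q=p^m$, and let $A$ be a nil ring such that $G=1+A$ has exponent dividing $q$. Let $X$ be $G\wedge G$ or $M^{(s)}(G)$.
\begin{itemize}
\item[$(i)$] If $A$ is an algebra over a field of characteristic $p$ with more than $q$ elements, then $\exp(X)\le4q^5$.
\item[$(ii)$] In every case, $\exp(X)\le2^{19}(m+2)\,q^{12\log_3q+29}$.
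\end{itemize}
\end{thD}

Computations of M.~Vaughan-Lee \cite{VL2} show that \eqref{E1} fails in class $2p-1$ for $p=5$ and $p=7$, and he predicted the same for larger primes. We confirm this in Section 6, using triangular matrices and no machine computation.

\begin{thE}
Let $p\ge5$ be a prime and $q>1$ a power of $p$. There is a finite two-generator group $G$ of exponent $q$ and class $2p-1$ with $\exp(G\wedge G)=pq$. Consequently, \eqref{E1} holds for all finite $p$-groups of class at most $c$ if and only if $c\le2p-2$.
\end{thE}

The ``if'' part of the last statement is the theorem of Xing and Zheng. Theorem \ref{T:sharp} concerns the exterior square. It does not decide the conjecture of G.~Havas, recorded in \cite{VL1,XZ}, that the Schur multiplier itself can have exponent $p^2$ for a four-generator group of exponent $p$ and class $2p-1$.

\section{Preparatory Results}

We write $[x,y]=xyx^{-1}y^{-1}$. A group is \emph{$Q$-abelian} if it satisfies $(xy)^Q=x^Qy^Q$. If $x^n$, $y^n$ and $(xy)^n$ are central, then
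\begin{equation}\label{E2}\tag{2}
y^{-nk}x^{-nk}(xy)^{nk}=\big(y^{-n}x^{-n}(xy)^n\big)^k\qquad(k\ge1).
\end{equation}

By the solution of the restricted Burnside problem (see \cite{Ze1,Ze2} and \cite{VLb}), there is a largest finite two-generator group $R(2,n)$ of exponent dividing $n$.

\begin{definition}\label{D:e}
Write $R(2,n)=F/R$, with $F$ free on $a,b$. Then $e(n)$ is the order of $b^{-n}a^{-n}(ab)^n$ in the finite group $(R\cap\gamma_2(F))/[R,F]$.
\end{definition}

It is known that $e(n)=n$ for $n=2,3,4,5,7$ \cite{VL2}. The next lemma is Moravec's reduction to two generators \cite{Mo}, in the form given in \cite{VL2}.

\begin{lemma}\label{L:e}
If $S/Z(S)$ is locally finite of exponent dividing $n$, then $S$ is $n\,e(n)$-abelian.
\end{lemma}

\begin{proof}
Let $x,y\in S$. The map $F\to S$ with $a\mapsto x$, $b\mapsto y$ sends $R$ into $Z(S)$, so it kills $[R,F]$. Hence the order of $y^{-n}x^{-n}(xy)^n$ divides $e(n)$, and \eqref{E2} applies.
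\end{proof}

An \emph{outer commutator word} is either a variable $x$, or a word $[u,v]$ in which $u$ and $v$ are outer commutator words in disjoint sets of variables. The verbal subgroups satisfy $x(H)=H$ and $[u,v](H)=[u(H),v(H)]$. For $N\unlhd H$ define normal subgroups $N_w\le N$ by
\[
N_x=N,\qquad N_{[u,v]}=[N_u,v(H)]\,[u(H),N_v].
\]
It is classical that $N\le w^*(H)$ if and only if $N_w=1$ (see \cite{TS}). The \emph{Baer invariant} of $G=F/R$ with respect to $w$ is $(R\cap w(F))/R_w$.

\begin{lemma}\label{L:three}
If $N\unlhd H$ and $w$ is an outer commutator word, then $[N,w(H)]\le N_w$.
\end{lemma}

\begin{proof}
This is clear for a variable. For $w=[u,v]$, the three subgroup lemma and induction give
\[
[N,w(H)]\le[[N,u(H)],v(H)]\,[u(H),[N,v(H)]]\le N_w.\qedhere
\]
\end{proof}

\begin{definition}
A variable is \emph{nested}. An outer commutator word $[u,v]$ is \emph{nested} if $u$ and $v$ are nested and, in every group $H$, one of $u(H)$ and $v(H)$ contains the other.
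\end{definition}

The polynilpotent words, whose verbal subgroups are $\gamma_{c_r}(\cdots\gamma_{c_1}(H)\cdots)$, are nested, because $\gamma_{j+1}(K)=[\gamma_j(K),K]$ and $\gamma_j(K)\le K$.

\section{On the theorems of Schur and Baer}

The induction in the next lemma resembles the one that Xing and Zheng \cite{XZ} carry out with regular subgroups. In place of regularity we use the standard fact that $\gamma_s(H)$ centralizes $Z_s(H)$. This allows the same exponent $Q$ to serve at every step.

\begin{lemma}\label{L:baer}
Let $G$ be a group and $Q$ a multiple of $\exp(G)$. Suppose that every central extension of a two-generator subgroup of $G$ is $Q$-abelian. If $H/N\cong G$ and $N\le Z_s(H)$, then $\exp(\gamma_{s+1}(H))\mid Q$. In particular, the exponents of $G\wedge G$ and of all the $M^{(s)}(G)$ divide $Q$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $s\ge1$, and put $C=[N,{}_{s-1}H]$. Then $C\le N\cap Z(H)$ and $N/C\le Z_{s-1}(H/C)$. The induction hypothesis for $H/C$ shows that
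\[
x^Q\in Z(H)\qquad\text{for all }x\in\gamma_s(H).
\]
Since $\gamma_s(H)$ centralizes $N$, any two of its elements generate a central extension of a two-generator subgroup of $G$. Thus $x\mapsto x^Q$ is an endomorphism of $\gamma_s(H)$. For $x\in\gamma_s(H)$ and $h\in H$, both $x$ and $hx^{-1}h^{-1}$ lie in $\gamma_s(H)$, so
\[
[x,h]^Q=x^Q\,hx^{-Q}h^{-1}=1.
\]
These commutators generate $\gamma_{s+1}(H)$, which therefore lies in the kernel of the endomorphism. For the last assertion take $H=F/[R,{}_sF]$, where $G=F/R$.
\end{proof}

\begin{theorem}\label{T:baer}
Let $s\ge1$. If $H/Z_s(H)$ is locally finite of exponent dividing $n$, then $\exp(\gamma_{s+1}(H))\mid n\,e(n)$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:e}, we may take $Q=n\,e(n)$ in Lemma \ref{L:baer}.
\end{proof}

For a general word $[u,v]$, the marginal subgroup need not centralize $u(H)$. We compensate by passing from $n$ to $n^2$.

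\begin{theorem}\label{T:nested}
Let $w$ be a nested word. If $H/w^*(H)$ is locally finite of exponent dividing $n$, then $\exp(w(H))\mid n^2e(n^2)$.
\end{theorem}

\begin{proof}
Put $Q=n^2e(n^2)$. We show by induction on the length of $w$ that $w(H)^Q\le N_w$ whenever $N\unlhd H$ and $H/N$ is locally finite of exponent dividing $n$. This is clear for a variable.

Let $w=[u,v]$. After factoring out $N_w$ we may assume that $N_w=1$, and by symmetry that $u(H)\le v(H)$. By Lemma \ref{L:three}, $w(H)$ centralizes $N$. Hence $w(H)$ is $Q$-abelian, by Lemma \ref{L:e} applied with $n^2$. It remains to prove that $t^Q=1$ for every $t=[x,y]$ with $x\in u(H)$ and $y\in v(H)$.

Let $S=\langle x,t\rangle\le u(H)$ and $K=N\cap S$. Lemma \ref{L:three} gives $[K,S]\le N_u$. Moreover $N_u$ centralizes $v(H)$, which contains $S$. Therefore $[K,S]\le Z(S)$.

Every element of $K$ commutes with $t$, since $t\in w(H)$. In particular $x^n\in Z(S)$. For $k\in K$ we now get
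\[
[k^n,x]=[k,x]^n=[k,x^n]=1,
\]
and so $k^n\in Z(S)$. The group $S/K$ is finite, so $K$ is finitely generated. Hence $KZ(S)/Z(S)$ is a finite abelian group of exponent dividing $n$. It follows that $S/Z(S)$ is finite of exponent dividing $n^2$, and so $S$ is $Q$-abelian.

Since $yx^{-1}y^{-1}=x^{-1}t\in S$, we obtain
\[
t^Q=x^Q\,yx^{-Q}y^{-1}=[x^Q,y].
\]
By induction $x^Q\in N_u$, and $N_u$ centralizes $y$. Thus $t^Q=1$.
\end{proof}

\begin{corollary}
Let $G$ be a locally finite group of exponent dividing $n$.
\begin{itemize}
\item[$(i)$] The exponent of every $M^{(s)}(G)$ divides $n\,e(n)$. For $n=2,3,4,5,7$ it divides $n^2$.
\item[$(ii)$] The exponent of the Baer invariant of $G$ with respect to any polynilpotent word divides $n^2e(n^2)$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $G=F/R$, and apply the two theorems to $F/[R,{}_sF]$ and to $F/R_w$.
\end{proof}

\section{Bounds depending on the class of two-generator subgroups}

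We now look for small values of $Q$ in Lemma \ref{L:baer}. Let $S$ be a nilpotent group of class at most $d$ in which all $n$th powers are central. Write $Z(S)$ additively, and let
\[
f\colon\Z S\longrightarrow Z(S)
\]
be the additive map with $f(g)=g^n$ for $g\in S$. Let $I$ be the augmentation ideal of $\Z S$. The proof of part $(iii)$ below follows Petresco's proof of the collection formula.

\begin{lemma}\label{L:f}
\begin{itemize}
\item[$(i)$] $f(\alpha\beta)=f(\beta\alpha)$ for all $\alpha,\beta\in\Z S$.
\item[$(ii)$] $f(g-1)=f(g)$, and $f((g-1)^j)=0$ for $g\in S$ and $j\ge2$.
\item[$(iii)$] $f(I^{d+1})=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $g,h\in S$, the central elements $(gh)^n$ and $(hg)^n$ are conjugate, hence equal. This gives $(i)$. Part $(ii)$ holds because $f(g^i)=if(g)$ is linear in $i$.

For $(iii)$ put $k=d+1$, and work in the free group on $y_1,\dots,y_k$. For $T\subseteq\{1,\dots,k\}$, let $y_T$ be the product of the $y_i$ with $i\in T$, in increasing order. Fix a total order on the subsets that refines inclusion. Define words $W_T$ recursively by the ordered products
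\begin{equation}\label{E:pet}
(y_T)^n=\prod_{U\subseteq T}W_U.
\end{equation}
Then $W_T$ involves only the $y_i$ with $i\in T$.

We claim that $W_T$ becomes trivial when any one of these $y_i$ is replaced by $1$. Indeed, by induction this substitution kills the other factors $W_U$ of \eqref{E:pet} with $i\in U$. Comparison with \eqref{E:pet} for $T\setminus\{i\}$ then proves the claim. So every nonconstant monomial in the Magnus expansion of $W_T$ contains all $|T|$ variables. By Magnus's theorem \cite[Chapter 5]{MKS}, $W_T$ lies in the $|T|$th term of the lower central series.

Now substitute $g_1,\dots,g_k\in S$. By induction on $T$, all the values of the $W_T$ are central. Inclusion and exclusion in \eqref{E:pet} gives
\[
f\big((g_1-1)\cdots(g_k-1)\big)=W_{\{1,\dots,k\}}(g_1,\dots,g_k).
\]
The right side lies in $\gamma_{d+1}(S)$, so it is trivial. Such products span $I^{d+1}$.
\end{proof}

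The next proof takes logarithms modulo additive commutators. This device is familiar from the integral logarithm of R.~Oliver and M.~Taylor \cite{Ol}.

\begin{lemma}\label{L:log}
Let $L=\operatorname{lcm}(1,\dots,d)$. Then $S$ is $nL$-abelian. If $S/Z(S)$ is a finite $p$-group, then $S$ is $np^{\lfloor\log_pd\rfloor}$-abelian.
\end{lemma}

\begin{proof}
Fix $x,y\in S$. Let $\Lambda$ be the free associative ring $\Z\langle X,Y\rangle$ modulo the terms of degree greater than $d$. Map $\Lambda$ to $\Z S/I^{d+1}$ by $X\mapsto x-1$, $Y\mapsto y-1$. By Lemma \ref{L:f}, $f$ induces an additive map $\varphi\colon\Lambda\to Z(S)$. It vanishes on the additive span $[\Lambda,\Lambda]$ of the elements $\alpha\beta-\beta\alpha$.

Put $a=1+X$ and $b=1+Y$. For $g\in\{a,b,ab\}$, the element
\[
L\log g=\sum_{j=1}^d(-1)^{j-1}\frac Lj(g-1)^j
\]
belongs to $\Lambda$, and $\varphi(L\log g)=L\varphi(g)$ by Lemma \ref{L:f}$(ii)$. Let
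\[
\xi=L\log(ab)-L\log a-L\log b\in\Lambda.
\]
By the Baker--Campbell--Hausdorff formula, a nonzero integer multiple of $\xi$ lies in $[\Lambda,\Lambda]$. But $\Lambda/[\Lambda,\Lambda]$ is free abelian, with the cyclic words of length at most $d$ as a basis. Hence $\xi\in[\Lambda,\Lambda]$, and
\[
0=\varphi(\xi)=L\big(f(xy)-f(x)-f(y)\big).
\]
Thus the order of $y^{-n}x^{-n}(xy)^n$ divides $L$. If $S/Z(S)$ is a finite $p$-group, then so is $\gamma_2(S)$, by Schur's theorem. The order then divides the $p$-part $p^{\lfloor\log_pd\rfloor}$ of $L$. Both assertions follow from \eqref{E2}.
\end{proof}

\begin{theorem}\label{T:class}
Let $G$ be a $p$-group of finite exponent whose two-generator subgroups are nilpotent of class at most $c$. Then the exponents of $G\wedge G$ and of all the $M^{(s)}(G)$ divide $p^{\lfloor\log_p(c+1)\rfloor}\exp(G)$.
\end{theorem}

\begin{proof}
A two-generator subgroup of $G$ is a finite $p$-group, and its central extensions have class at most $c+1$. Apply Lemma \ref{L:log} with $n=\exp(G)$ and $d=c+1$, and then Lemma \ref{L:baer}.
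\end{proof}

Table I compares the resulting bounds for $\exp(G\wedge G)$ when $G$ has class $c$. As its last row shows, the bound of \cite{XZ} can still be the better one in prime exponent.

\begin{center}
\textbf{Table I}\\[4pt]
\begin{tabular}{|c|c|c|c|c|}
\hline
$c$ & $\exp(G)$ & \cite[Theorem 6.5]{AKT} & \cite[Theorem 1.1]{XZ} & Theorem \ref{T:class}\\
\hline
$25$ & $3^2$ & $3^8$ & $3^6$ & $3^4$\\
$100$ & $5^3$ & $5^{12}$ & $5^9$ & $5^5$\\
$40$ & $5$ & $5^3$ & $5^2$ & $5^3$\\
\hline
\end{tabular}
\end{center}

\section{Algebra groups and adjoint groups of nil rings}

Rings and algebras in this section are associative. Part $(i)$ of the next theorem is due to M.~Domokos \cite{Do}, building on work of H.~Derksen and V.~Makam. Part $(ii)$ is due to A.~Ya.~Belov and M.~I.~Kharitonov \cite{BK}.

\begin{theorem}\label{T:nil}
Let $B$ be an $r$-generator algebra over a field $k$, satisfying the identity $u^n=0$.
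\begin{itemize}
\item[$(i)$] If $k$ is infinite, then $B^N=0$ for $N=(r+2)n^4$.
\item[$(ii)$] For any $k$, we have $B^N=0$ for some $N\le2^{18}r\,(n^2)^{3\log_3(n^2)+13}\,n^2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T:alg}
Let $q=p^m$, and let $A$ be a nil ring such that $G=1+A$ has exponent dividing $q$. Let $X$ be $G\wedge G$ or $M^{(s)}(G)$.
\begin{itemize}
\item[$(i)$] If $A$ is an algebra over a field $k$ of characteristic $p$ with more than $q$ elements, then $\exp(X)\le4q^5$.
\item[$(ii)$] In every case, $\exp(X)\le2^{19}(m+2)\,q^{12\log_3q+29}$.
\end{itemize}
\end{theorem}

\begin{proof}
A two-generator subgroup of $G$ lies in $1+B$ for some two-generator subalgebra or subring $B$ of $A$. If $B^N=0$, then $1+B$ has class at most $N-1$. If one value of $N$ works for all such $B$, then Theorem \ref{T:class} gives $\exp(X)\le Nq$.

$(i)$ We have $u^q=(1+u)^q-1=0$ for all $u\in B$. For $u_1,\dots,u_l\in B$, the expression $(\sum\lambda_iu_i)^q$ is a polynomial of degree at most $q$ in the $\lambda_i$, and it vanishes on $k^l$. Since $|k|>q$, all its coefficients vanish. So the identity $u^q=0$ persists over the algebraic closure of $k$. By Theorem \ref{T:nil}$(i)$ we may take $N=4q^4$.

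$(ii)$ The $\F_p$-algebra $B/pB$ satisfies $u^q=0$. By Theorem \ref{T:nil}$(ii)$, we have $B^{N_0}\subseteq pB$, where $N_0=\lfloor2^{19}q^{12\log_3q+28}\rfloor$.

For $1\le j\le q$, the integer $\binom qjp^{2j}$ is divisible by $p^2q$. Hence, for $u\in B$,
\[
0=(1+p^2u)^q-1=p^2q\,u(1+v)
\]
with $v\in B$. As $v$ is nilpotent, $p^2q\,u=0$. Therefore $B^{(m+2)N_0}\subseteq p^{m+2}B=0$, and we may take $N=(m+2)N_0$.
\end{proof}

\section{Exterior squares in nilpotency class $2p-1$}

Throughout this section $p\ge5$ is a prime and $q>1$ is a power of $p$. Let $\sigma_1,\dots,\sigma_{p-1}$ be the elementary symmetric polynomials in $x_1,\dots,x_{p-1}$. Put $x_0=x_p=0$ and
\[
D=\prod_{i=0}^{p-1}(x_i-x_{i+1}).
\]

\begin{lemma}\label{L:D}
The polynomial $D$ does not belong to the ideal $(\sigma_1,\dots,\sigma_{p-1})$ of $\F_p[x_1,\dots,x_{p-1}]$.
\end{lemma}

\begin{proof}
Suppose that $D=\sum_j\sigma_jg_j$, with $g_j$ homogeneous of degree $p-j$. When $x_1,\dots,x_{p-1}$ are the nonzero elements of $\F_p$ in some order, we have $\sigma_j=0$ for $j<p-1$ and $\sigma_{p-1}=-1$. At all these points $D$ agrees with the linear form $-g_{p-1}$.

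Let $i\mapsto y_i$ be any permutation of $\F_p$, with indices read modulo $p$. Substituting $x_i=y_i-y_0$ gives
\begin{equation}\label{E:lin}
\prod_{i\in\F_p}(y_i-y_{i+1})=\sum_{i\in\F_p}c_iy_i,
\end{equation}
where the $c_i\in\F_p$ do not depend on the permutation.

The left side is unchanged by a cyclic shift of the indices. So $\sum_i(c_i-c_{i-1})y_i=0$ for every permutation. Interchanging two of the $y_i$ shows that $c_i-c_{i-1}$ is independent of $i$, and hence $c_i=\alpha+\beta i$. Now take $y_i=i$. The left side of \eqref{E:lin} is $-1$. The right side is $\alpha\sum i+\beta\sum i^2$, which is $0$ because $p\ge5$. This is a contradiction.
\end{proof}

Let $\mathcal R$ be the quotient of $(\Z/q)[x_1,\dots,x_{p-1}]$ by the ideal generated by the $\sigma_j$ and the monomials of degree greater than $p$. It is a finite graded ring. The ring $\Z[x_1,\dots,x_{p-1}]$ is free over its subring of symmetric polynomials, with a basis of monomials. Hence each homogeneous component of $\mathcal R$ is a free $\Z/q$-module. By Lemma \ref{L:D}, the element $D$ has additive order $q$ in $\mathcal R$.

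Consider matrices over $\mathcal R$ with rows and columns indexed by $0,\dots,p$, and write $E_{ij}$ for the matrix units. Let $J$ be the ring of upper triangular matrices whose diagonal has the form
\[
(P(x_0),P(x_1),\dots,P(x_p)),\qquad P\in\Z[T],\quad P(0)=0.
\]

\begin{lemma}\label{L:J}
The set $1+J$ is a finite $p$-group of class at most $2p$. For $u\in J$ we have $u^p\in\mathcal RE_{0p}$, and
\[
(1+u)^q=1+\binom qpu^p
\]
is central in $1+J$.
\end{lemma}

\begin{proof}
Give a monomial of degree $l$ in position $(i,j)$ the weight $l+j-i$. Weights add under multiplication. All weights occurring in $J$ lie between $1$ and $2p$. So $J^{2p+1}=0$, which proves the first assertion.

Let $u\in J$ have its diagonal given by $P$. Consider the two $p\times p$ blocks of $u$ on the indices $0,\dots,p-1$ and $1,\dots,p$. Both have characteristic polynomial
\[
T\prod_{i=1}^{p-1}(T-P(x_i))=T^p,
\]
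because symmetric polynomials without constant term vanish in $\mathcal R$. Passing to either block is a homomorphism on upper triangular matrices. By the Cayley--Hamilton theorem, both blocks of $u^p$ vanish, and so $u^p\in\mathcal RE_{0p}$.

The first and last diagonal entries of every element of $J$ are zero, so $E_{0p}J=JE_{0p}=0$. Thus $u^p$ is central and $u^{p+1}=0$. The formula for $(1+u)^q$ follows, since $q\mid\binom qj$ for $0<j<p$.
\end{proof}

\begin{theorem}\label{T:sharp}
Let $p\ge5$ be a prime and $q>1$ a power of $p$. There is a finite two-generator group $G$ of exponent $q$ and class $2p-1$ with $\exp(G\wedge G)=pq$. Consequently, \eqref{E1} holds for all finite $p$-groups of class at most $c$ if and only if $c\le2p-2$.
\end{theorem}

\begin{proof}
In $1+J$ put
\[
a=1+\sum_{i=0}^px_iE_{ii},\qquad b=1+\sum_{i=0}^{p-1}E_{i,i+1}.
\]
Let $H=\langle a,b\rangle$ and $G=H/Z(H)$. By Lemma \ref{L:J}, the exponent of $G$ divides $q$ and its class is at most $2p-1$.

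The matrix $t=[a,b]-1$ is strictly upper triangular, and
\[
t_{i,i+1}=\frac{1+x_i}{1+x_{i+1}}-1=\frac{x_i-x_{i+1}}{1+x_{i+1}}.
\]
Since $\prod_{i=1}^p(1+x_i)=1$ in $\mathcal R$, we get $t^p=DE_{0p}$. Therefore
\[
[a,b]^q=1+\binom qpDE_{0p}.
\]
The $p$-part of $\binom qp$ is $q/p$, while $D$ has additive order $q$. Hence $[a,b]^q\ne1$.

As $H$ is a central extension of $G$, the group $\gamma_2(H)$ is a quotient of $G\wedge G$. Together with Theorem \ref{T:class}, this gives
\[
pq\ \big|\ \exp(G\wedge G)\ \big|\ p\exp(G)\ \big|\ pq.
\]
So $\exp(G)=q$ and $\exp(G\wedge G)=pq$.

Finally, \cite[Theorem 1.1(2)]{XZ} shows that, for odd $p$, property \eqref{E1} holds for every finite $p$-group of class at most $2p-2$. Thus $G$ has class exactly $2p-1$, and the last assertion follows.
\end{proof}

The proof of Theorem \ref{T:nested} uses the inclusion $u(H)\le v(H)$ only to show that $[K,S]$ is central in $S$. We do not know whether this hypothesis can be removed.

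\begin{question}
Let $w$ be an arbitrary outer commutator word, and let $H/w^*(H)$ be locally finite of exponent $n$. Is $\exp(w(H))$ bounded by a function of $n$ that does not depend on $w$?
\end{question}

\end{document}
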